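\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dsE}{\mathcal E}

\title[The Robin spectrum for the hemisphere]{The Robin spectrum for the hemisphere without the secular equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Rudnick and Wigman on the Robin Laplacian of the hemisphere: the sharp bounds for the Robin-Neumann gaps, and the simplicity of the desymmetrized spectrum. Differentiating the radial equation twice orders the eigenvalues in each cluster, and integrating it once estimates the largest of them. The equation is never solved, and no Gamma functions appear. The argument also yields the best constants in the gap bounds, and recovers the Szeg\H{o} type limit theorem.
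\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Robin problem}
Let $\Omega$ be the northern half of the unit sphere $S^2$. For a constant $\sigma\geq 0$, consider the eigenvalue problem
\[
\Delta F+\lambda F=0 \quad\text{in }\Omega,\qquad \frac{\partial F}{\partial n}+\sigma F=0\quad\text{on }\partial\Omega,
\]
with $\partial/\partial n$ the outward normal derivative. It splits into \emph{sectors}, made of the functions that depend on the longitude $\phi$ through a factor $e^{im\phi}$. The sectors $m$ and $-m$ have the same eigenvalues, and keeping only $m\geq 0$ gives the \emph{desymmetrized spectrum}
$\lambda_0(\sigma)\leq\lambda_1(\sigma)\leq\cdots$. The \emph{Robin-Neumann (RN) gaps}, studied for planar domains in \cite{RWY}, are
\[
d_n(\sigma):=\lambda_n(\sigma)-\lambda_n(0).
\]

\subsection{RN gaps and multiplicities}
Our purpose is to give a simple proof of the following two theorems of Rudnick and Wigman \cite[Theorems 1.3 and 1.5]{RW}. We state the first with explicit constants.

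\begin{thm}\label{thm:gaps}
Let $C=3\cdot 2^{-5/4}$ and $0<c<2/\sqrt{\pi}$. Then for every $\sigma>0$:
\begin{enumerate}[(a)]
\item $d_n(\sigma)\leq C\lambda_n(0)^{1/4}\sigma$ for all $n\geq 1$, and $d_0(\sigma)\leq\sigma$;
\item $d_n(\sigma)\geq c\lambda_n(0)^{1/4}\sigma$ for infinitely many $n$.
\end{enumerate}
\end{thm}

The index $n=0$ has to be set apart, in \cite{RW} as well, because $\lambda_0(0)=0<\lambda_0(\sigma)$. We will see that neither $3\cdot 2^{-5/4}=1.26\dots$ nor $2/\sqrt\pi=1.12\dots$ can be improved.

\begin{thm}\label{thm:simple}
For every $\sigma>0$, the eigenvalues $\lambda_n(\sigma)$ are pairwise distinct.
\end{thm}

The proofs in \cite{RW} solve the radial equation by Legendre functions of non-integer degree $\nu$. The values of these at the equator turn the boundary condition into a secular equation $S_m(\nu)=\sigma$, involving a tangent and four Gamma functions. Its roots are then located and estimated by means of the reflection formula, an integral for the digamma function, and Gautschi's inequality. Pushnitski and Wigman \cite{PW} later estimated the gaps for variable $\sigma$ by operator perturbation theory, together with Gamma function asymptotics for the spherical harmonics on the equator.

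\subsection{Clusters}
Write $\mu_\ell=\ell(\ell+1)$, and call a pair of integers $(\ell,m)$ \emph{admissible} if $0\leq m\leq \ell$ and $m=\ell\bmod 2$. By comparison with the Neumann and Dirichlet problems (\S~\ref{sec:robin}), the desymmetrized spectrum for $\sigma>0$ consists of one eigenvalue $\Lambda_{\ell,m}(\sigma)\in(\mu_\ell,\mu_{\ell+1})$, from the sector $m$, for each admissible pair. Those with a given $\ell$ form the \emph{cluster} $\dsE_\ell(\sigma)$, and their RN gaps are
\[
d_{\ell,m}(\sigma):=\Lambda_{\ell,m}(\sigma)-\mu_\ell .
\]

Our proof has two steps. The first (\S~\ref{sec:mult}) is that for $m\leq \ell-2$, the second derivative of a radial eigenfunction is a radial eigenfunction of the sector $m+2$, with the same eigenvalue and a smaller Robin parameter. This gives Theorem~\ref{thm:simple}, and reduces Theorem~\ref{thm:gaps} to the case $m=\ell$. The second (\S~\ref{sec:bounds}) is that in this case the radial eigenfunction lies between $1$ and $1+\sigma x$, so that integrating its equation gives
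\[
I_\ell\leq \frac{\sigma}{d_{\ell,\ell}(\sigma)}\leq I_\ell+\frac{\sigma}{2\ell+2},
\qquad I_\ell:=\int_0^1(1-x^2)^\ell\,dx .
\]

That differentiation raises the order $m$ is classical; see \cite{IH} for the general method. The first step is equivalent to the formula for $S_{m+2}/S_m$ which Rudnick and Wigman derive from their secular equation, and which they use to order the clusters \cite[Proposition 4.1]{RW}. The point here is that this relation can be read off the differential equation, and that together with the second step it makes the secular equation unnecessary.

\subsection{A Szeg\H{o} type limit theorem}
The same two steps determine all the gaps asymptotically. This is not needed for the theorems above. Set
\[
b_k=\frac1{4^{k}}\binom{2k}{k},\qquad a_{\ell,m}=(2\ell+1)\,b_{(\ell-m)/2}\,b_{(\ell+m)/2}.
\]

\begin{prop}\label{prop:asymp}
For all $\sigma>0$ and admissible $(\ell,m)$ with $\ell\geq1$,
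\[
d_{\ell,m}(\sigma)=\sigma a_{\ell,m}\left(1+O\left(\frac{\sigma}{\sqrt\ell}\right)\right),
\]
with an absolute implied constant. In particular, for fixed $\sigma$,
\begin{equation}\label{eq:bulk}
d_{\ell,m}(\sigma)\sim\frac{2\sigma}{\pi}\frac{2\ell+1}{\sqrt{\ell^2-m^2}}\qquad\text{as }\ell-m\to\infty .
\end{equation}
\end{prop}

\begin{cor}\label{cor:szego}
Fix $\sigma>0$. For $f$ bounded and continuous on $(0,\infty)$,
\[
\lim_{\ell\to\infty}\frac1{\#\dsE_\ell(\sigma)}\sum_{\lambda_n(\sigma)\in\dsE_\ell(\sigma)}f(d_n(\sigma))
=\int_0^1 f\left(\frac{4\sigma}{\pi\sqrt{1-\xi^2}}\right)d\xi .
\]
Moreover, the mean of the RN gaps in $\dsE_\ell(\sigma)$ tends to $2\sigma$.
\end{cor}

Formula \eqref{eq:bulk} and the corollary are due to \cite{RW}. The $a_{\ell,m}$ are the coefficients of first order perturbation theory, denoted $A_{\ell,m}^2$ in \cite{PW}. The results of that paper give Proposition~\ref{prop:asymp} for fixed $\sigma$, with $o(1)$ in place of $O(\sigma/\sqrt\ell)$.

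\section{The Robin problem}\label{sec:robin}

\subsection{Basics}
We recall the separation of variables. Let $\theta$ be the angle from the north pole and $x=\cos\theta\in[0,1]$, so that the equator is $x=0$. For $m\geq0$, write a function in the sector $m$ as
\[
F=e^{im\phi}(1-x^2)^{m/2}y(x).
\]
Then $\Delta F+\lambda F=0$ becomes
\begin{equation}\label{eq:ode}
(1-x^2)y''-2(m+1)xy'+(\lambda-\mu_m)y=0,
\end{equation}
or equivalently
\begin{equation}\label{eq:div}
\big((1-x^2)^{m+1}y'\big)'=(\mu_m-\lambda)(1-x^2)^m y .
\end{equation}

Denote by $V_m(\lambda)$ the space of solutions of \eqref{eq:ode} that are smooth on $[0,1]$. The point $x=1$ is a regular singular point with exponents $0$ and $-m$. Hence $V_m(\lambda)$ is one-dimensional, and any other solution grows like $(1-x)^{-m}$ (logarithmically if $m=0$), which makes $F$ unbounded. For $y\in V_m(\lambda)$, the function $F$ is smooth, being $(X_1+iX_2)^my(X_3)$ in Cartesian coordinates. Thus $\lambda$ is an eigenvalue of the sector $m$ exactly when a nonzero $y\in V_m(\lambda)$ satisfies the boundary condition, which reads
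\begin{equation}\label{eq:bc}
y'(0)=\sigma y(0).
\end{equation}
We let $\sigma=\infty$ stand for the Dirichlet condition $y(0)=0$. As $y(0)$ and $y'(0)$ cannot both vanish, for finite $\sigma$ we may normalize $y(0)=1$, $y'(0)=\sigma$, and then $y$ is real.

\subsection{Cluster structure}
For $0\leq\sigma\leq\infty$, label the eigenvalues of the sector $m$ as
\[
\Lambda_{m,m}(\sigma)<\Lambda_{m+2,m}(\sigma)<\Lambda_{m+4,m}(\sigma)<\cdots .
\]

\begin{lem}\label{lem:mono}
The function $\Lambda_{\ell,m}$ is strictly increasing on $[0,\infty]$, with $\Lambda_{\ell,m}(0)=\mu_\ell$ and $\Lambda_{\ell,m}(\infty)=\mu_{\ell+1}$.
\end{lem}

\begin{proof}
The Neumann and Dirichlet eigenfunctions are the spherical harmonics that are respectively even and odd in $x$. The sector $m$ contains one harmonic of each degree $j\geq m$, with eigenvalue $\mu_j$ and parity $(-1)^{j-m}$. This gives the values at $0$ and $\infty$.

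The quadratic form of the problem is $\int_\Omega|\nabla F|^2+\sigma\int_{\partial\Omega}|F|^2$ on $H^1(\Omega)$, and the Dirichlet form is its restriction to $H^1_0(\Omega)$. By the min-max principle in the sector $m$, the function $\Lambda_{\ell,m}$ is non-decreasing on $[0,\infty]$. It is injective, because $\dim V_m(\lambda)=1$, so that $\lambda$ determines $\sigma=y'(0)/y(0)$.
\end{proof}

From now on $0<\sigma<\infty$. By the lemma, $\dsE_\ell(\sigma)\subset(\mu_\ell,\mu_{\ell+1})$. The clusters therefore come in the same order, and have the same sizes, as at $\sigma=0$, and so
\begin{equation}\label{eq:index}
\lambda_n(\sigma)=\Lambda_{\ell,m}(\sigma)\quad\Longrightarrow\quad
\lambda_n(0)=\mu_\ell,\quad d_n(\sigma)=d_{\ell,m}(\sigma).
\end{equation}

\section{Multiplicity one}\label{sec:mult}

Differentiating \eqref{eq:ode}, and using $\mu_{m+1}=\mu_m+2(m+1)$, gives the same equation for $y'$ with $m+1$ in place of $m$. That is,
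\begin{equation}\label{eq:raise}
y\in V_m(\lambda)\quad\Longrightarrow\quad y'\in V_{m+1}(\lambda).
\end{equation}
Since different clusters lie in disjoint intervals, Theorem~\ref{thm:simple} follows from the last assertion of the next proposition.

\begin{prop}\label{prop:shift}
Let $(\ell,m)$ be admissible with $m\leq\ell-2$, and let $\lambda=\Lambda_{\ell,m}(\sigma)$. Then
\[
\lambda=\Lambda_{\ell,m+2}(\tau),\qquad\text{where}\quad
\tau=\frac{\lambda-\mu_{m+1}}{\lambda-\mu_m}\,\sigma\in(0,\sigma).
\]
In particular, $\Lambda_{\ell,m}(\sigma)<\Lambda_{\ell,m+2}(\sigma)$.
\end{prop}

\begin{proof}
We have $0<\tau<\sigma$ because $\mu_m<\mu_{m+1}<\lambda$. Take $y\in V_m(\lambda)$ with $y(0)=1$, $y'(0)=\sigma$. Setting $x=0$ in the equations for $y$ and for $y'$ gives
\[
y''(0)=\mu_m-\lambda\neq0,\qquad y'''(0)=(\mu_{m+1}-\lambda)\sigma=\tau y''(0).
\]
By \eqref{eq:raise}, $y''\in V_{m+2}(\lambda)$, so $\lambda$ is an eigenvalue of the sector $m+2$ with Robin parameter $\tau$. As $\lambda\in(\mu_\ell,\mu_{\ell+1})$, Lemma~\ref{lem:mono} shows that $\lambda=\Lambda_{\ell,m+2}(\tau)<\Lambda_{\ell,m+2}(\sigma)$.
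\end{proof}

\section{Bounds for the RN gaps: Proof of Theorem~\ref{thm:gaps}}\label{sec:bounds}

By Proposition~\ref{prop:shift}, the largest gap in a cluster is the one with $m=\ell$.

\begin{prop}\label{prop:top}
For all $\ell\geq0$ and $\sigma>0$,
\begin{equation}\label{eq:top}
I_\ell\leq \frac{\sigma}{d_{\ell,\ell}(\sigma)}\leq I_\ell+\frac{\sigma}{2\ell+2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda=\Lambda_{\ell,\ell}(\sigma)$, and take $y\in V_\ell(\lambda)$ with $y(0)=1$, $y'(0)=\sigma$. Integrating \eqref{eq:div} over $[0,1]$ gives
\[
\sigma=d_{\ell,\ell}(\sigma)\int_0^1(1-x^2)^\ell y(x)\,dx .
\]
Since $\int_0^1x(1-x^2)^\ell dx=1/(2\ell+2)$, it is enough to show that $1\leq y\leq1+\sigma x$.

Put $v=y'\in V_{\ell+1}(\lambda)$. By \eqref{eq:div} for $v$, and since $\lambda<\mu_{\ell+1}$,
\[
\big((1-x^2)^{\ell+2}vv'\big)'=(1-x^2)^{\ell+2}(v')^2+(\mu_{\ell+1}-\lambda)(1-x^2)^{\ell+1}v^2\geq0 .
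\]
The function $(1-x^2)^{\ell+2}vv'$ vanishes at $x=1$, so $vv'\leq0$ on $[0,1)$. Thus $|v|$ is non-increasing, and in particular $v$ cannot change sign. As $v(0)=\sigma$, we get $0\leq y'\leq\sigma$, and hence $1\leq y\leq 1+\sigma x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
The $I_\ell$ are Wallis' integrals:
\begin{equation}\label{eq:wallis}
I_0=1,\qquad I_\ell=\frac{2\ell}{2\ell+1}I_{\ell-1},\qquad I_\ell\sim\frac12\sqrt{\frac{\pi}{\ell}} .
\end{equation}
The sequence $\mu_\ell I_\ell^4$ is increasing, since for $\ell\geq2$
\[
\frac{\mu_\ell}{\mu_{\ell-1}}=\frac{\ell+1}{\ell-1}>e^{2/\ell}>\left(1+\frac1{2\ell}\right)^4=\frac{I_{\ell-1}^4}{I_\ell^4}.
\]
So for $\ell\geq1$ we have $\mu_\ell^{1/4}I_\ell\geq\mu_1^{1/4}I_1=1/C$, and Propositions~\ref{prop:shift} and~\ref{prop:top} give
\begin{equation}\label{eq:upper}
d_{\ell,m}(\sigma)\leq d_{\ell,\ell}(\sigma)\leq\frac{\sigma}{I_\ell}\leq C\mu_\ell^{1/4}\sigma .
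\end{equation}
Also $d_{0,0}(\sigma)\leq\sigma/I_0=\sigma$. In view of \eqref{eq:index}, this proves (a). For fixed $\sigma$ and $\ell\to\infty$, \eqref{eq:top} and \eqref{eq:wallis} give
\begin{equation}\label{eq:edge}
d_{\ell,\ell}(\sigma)\sim\frac{\sigma}{I_\ell}\sim\frac{2}{\sqrt\pi}\,\mu_\ell^{1/4}\sigma,
\end{equation}
which proves (b).
\end{proof}

\begin{remark}
By \eqref{eq:top}, $d_1(\sigma)/\sigma\to1/I_1=C\lambda_1(0)^{1/4}$ as $\sigma\to0$, so (a) fails for any smaller $C$. Since $d_{\ell,\ell}$ is the largest gap of its cluster, \eqref{eq:edge} shows that (b) fails for any $c>2/\sqrt\pi$.
\end{remark}

\section{The gaps within a cluster}

\subsection{Asymptotics}
By \eqref{eq:wallis}, we have $a_{\ell,\ell}=(2\ell+1)b_\ell=1/I_\ell$ and $b_k\sim1/\sqrt{\pi k}$.

\begin{proof}[Proof of Proposition~\ref{prop:asymp}]
Write $\lambda=\Lambda_{\ell,m}(\sigma)=\mu_\ell+d$. Iterating Proposition~\ref{prop:shift}, we find that
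\[
d=d_{\ell,\ell}(\tau),\qquad \tau=\sigma\prod_j\frac{\lambda-\mu_{j+1}}{\lambda-\mu_j}\leq\sigma,
\]
where $j$ runs over $m,m+2,\dots,\ell-2$ (the product is empty if $m=\ell$). For these $j$,
\[
\frac{\mu_\ell-\mu_{j+1}}{\mu_\ell-\mu_j}=\frac{(\ell-j-1)(\ell+j+2)}{(\ell-j)(\ell+j+1)}=\frac{a_{\ell,j}}{a_{\ell,j+2}},
\]
because $b_k/b_{k-1}=(2k-1)/(2k)$. For $0\leq i<\ell$, write $\lambda-\mu_i=(\mu_\ell-\mu_i)r_i$, with $r_i=1+d/(\mu_\ell-\mu_i)$. The ratios $a_{\ell,j}/a_{\ell,j+2}$ telescope, giving $\tau=\sigma a_{\ell,m}I_\ell R$ with $R=\prod_j r_{j+1}/r_j$. Hence
\[
\frac{d}{\sigma a_{\ell,m}}=R\cdot\frac{dI_\ell}{\tau}.
\]
Since $1\leq r_0\leq\dots\leq r_{\ell-1}=1+d/(2\ell)$, and by \eqref{eq:top} with parameter $\tau$, the two factors satisfy
\[
1\leq R\leq1+\frac d{2\ell},\qquad 1-\frac{\sigma}{(2\ell+2)I_\ell}\leq\frac{dI_\ell}{\tau}\leq1 .
\]
By \eqref{eq:upper}, $d\leq\sigma/I_\ell\ll\sigma\sqrt\ell$, so their product is $1+O(\sigma/\sqrt\ell)$. Finally, \eqref{eq:bulk} follows from $b_k\sim1/\sqrt{\pi k}$.
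\end{proof}

\subsection{Equidistribution and the mean}

\begin{proof}[Proof of Corollary~\ref{cor:szego}]
As $\ell\to\infty$, the points $\xi=m/\ell$ with $(\ell,m)$ admissible become equidistributed in $[0,1]$. Fix $\varepsilon>0$. By \eqref{eq:bulk}, uniformly for $\xi\leq1-\varepsilon$,
\[
d_{\ell,m}(\sigma)=\frac{4\sigma}{\pi\sqrt{1-\xi^2}}+o(1).
\]
The other values of $m$ contribute at most $(\varepsilon+o(1))\sup|f|$ to the average. Letting $\varepsilon\to0$ gives the first claim.

Squaring $\sum_k b_kt^k=(1-t)^{-1/2}$ shows that $\sum_{k=0}^\ell b_kb_{\ell-k}=1$. This sum is symmetric under $k\mapsto\ell-k$, and its middle term, if there is one, is $O(1/\ell)$. So the sum of $a_{\ell,m}$ over the cluster is $\ell+O(1)$. As $\#\dsE_\ell(\sigma)=\lfloor\ell/2\rfloor+1$, Proposition~\ref{prop:asymp} shows that the mean gap tends to $2\sigma$.
\end{proof}

\end{document}
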